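\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\trho}{\widetilde\rho}

\begin{document}

\title[Pencils with prescribed ramification via Wronskians]{Pencils with prescribed ramification on curves and on $K3$ surfaces, via Wronskians}
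\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen and Torelli proved that, when the adjusted Brill--Noether number is at least $-g$, the locus in $\M_{g,n}$ of curves with a pencil of prescribed ramification has a component of the expected codimension, and that the Hurwitz space maps to $\M_g$ with maximal rank on some component. We give a short proof without degeneration. It applies to every component of the Hurwitz space and needs only one unmarked simple branch point.

In the second part we use the same finiteness property of Wronskians to simplify the proof of their theorem on Severi varieties of $K3$ surfaces.
\end{abstract}

\maketitle

\section{Introduction}

By work of Segre \cite{Se} and of Arbarello and Cornalba \cite{AC}, the curves of genus $g$ carrying a $g^1_k$ have as many moduli as a count of branch points allows. When ramification is imposed at marked points, the corresponding count is the \emph{adjusted Brill--Noether number} $\trho$. General pointed curves are well understood, thanks to Eisenbud and Harris \cite{EH2} and Osserman \cite{Os}. Knutsen and Torelli \cite{KT} treated the range $\trho\geq -g$, which includes special curves. They found a component of the expected dimension in $\M_{g,n}$, determined when the Hurwitz space dominates $\M_g$, and obtained the same conclusions for nodal curves on $K3$ surfaces. These are Theorems \ref{thm:mod}, \ref{thm:hur} and \ref{thm:K3} below. Their proofs specialize to rational nodal curves inside the space of admissible covers, and rely on the Eisenbud--Harris theorem.

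In \S\ref{sec:moduli} we prove the first two theorems using smooth curves only. The argument for $\M_{g,n}$ is the following. If a component of the Hurwitz space does not dominate, some nonzero quadratic differential $q$ is conormal to its image. Moving a single branch point shows that $q$ vanishes at every unmarked ramification point. The ramification divisor is therefore constant along a general fibre, and only finitely many pencils have a given ramification divisor. One further local computation handles the map to $\M_g$. The outcome, Theorem \ref{thm:rank}, is stronger than what is needed: it concerns all components, and the bound $\trho\geq -g$ plays no role in it.

The $K3$ case occupies \S\S\ref{sec:CK}--\ref{sec:K3}. There we follow the outline of \cite{KT} and start, as they do, from the degeneration of Severi varieties constructed by Ciliberto and Knutsen \cite{CK}. We do not need admissible covers, the Eisenbud--Harris theorem, or the results of \cite{CK} on limits of gonality loci. The dimension statements come from finiteness of Wronskians and linear algebra, and the general position statements from one rescaling.

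Several ideas are borrowed. The finiteness of the Wronski map is familiar from \cite{EH1}. It is classical that moving a simple branch point is a Schiffer variation; see \cite[Ch.~XI]{ACG} for these variations. For simple Hurwitz spaces, the observation that a conormal quadratic differential leaves only finitely many pencils appears in Wen's paper \cite[Lem.~8.2]{We}, and Step 1 of the proof of Theorem \ref{thm:rank} is its pointed version. Step 2 is in the spirit of the treatment of cusps in \cite{AC}. Torsion free sheaves as limits of linear series go back to \cite{Kl}. We work over $\CC$.

\section{Setting and main results}

We fix integers $g\geq 1$, $k\geq 2$ and $n\geq 0$, with $n\geq 1$ if $g=1$, and a tuple $\e=(e_1,\ldots,e_n)$ with $2\leq e_i\leq k$. Put
\[
m:=\sum_{i=1}^n(e_i-1),\qquad \trho:=2k-2-g-m,\qquad r:=2g-2+2k-m .
\]
Thus $\trho\geq -g$ is equivalent to $m\leq 2k-2$, and to $r\geq 2g$.

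\subsection{Moduli of pointed curves}

For a smooth curve $C$ with distinct points $\x=(x_1,\ldots,x_n)$, let $G^1_k(C,\x,\e)$ be the projective variety of those $g^1_k$s that have, for each $i$, a member containing $e_ix_i$. Such a pencil \emph{satisfies $(\star)$} if it has no base points, has ramification order exactly $e_i$ at $x_i$, is simply ramified elsewhere, and has at most one ramification point in each fibre. It then has $r$ unmarked ramification points.

Let $\G^1_{g,k,\e}$ be the variety of triples $(C,\x,\fg)$ with $C$ of genus $g$ and $\fg\in G^1_k(C,\x,\e)$, and let $\M_{g,k,\e}$ be its image in $\M_{g,n}$. The Hurwitz space $\cH_{g,k,\e}$ parametrizes the triples satisfying $(\star)$, with an ordering of the unmarked branch points.

\begin{thm}[{\cite[Thm.~2.1]{KT}}]\label{thm:mod}
If $\trho\geq -g$, then $\M_{g,k,\e}$ has a component of codimension $\max\{0,-\trho\}$ in $\M_{g,n}$, at whose general point $\dim G^1_k(C,\x,\e)=\max\{0,\trho\}$.
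\end{thm}

\begin{thm}[{\cite[Thm.~2.3]{KT}}]\label{thm:hur}
Let $\trho\geq -g$. If $n+\trho\geq 0$, then $\cH_{g,k,\e}$ dominates $\M_g$. If $n+\trho<0$, then it has a component mapping generically finitely to $\M_g$.
\end{thm}

We deduce both from the following statement.

\begin{thm}\label{thm:rank}
Let $r\geq 1$. On every component of $\cH_{g,k,\e}$, each of the forgetful maps to $\M_{g,n}$ and to $\M_g$ is dominant or generically finite. If $g=1$, the map to $\M_g$ is dominant.
\end{thm}

\subsection{Severi varieties on $K3$ surfaces}

Let $\K_p$ be the moduli space of primitively polarized $K3$ surfaces $(S,H)$ of genus $p$. Let $0\leq\delta<p$ and $g=p-\delta$. The Severi variety $V_{|H|,\delta}$ of irreducible curves $C\in|H|$ with $\delta$ nodes is smooth of dimension $g$. Marking $n$ distinct smooth points gives a variety $V_{|H|,\delta,n}$. We write $V^k_{|H|,\delta,\e}$ for its sublocus where $G^1_k(C^\nu,\x,\e)\neq\emptyset$, with $C^\nu$ the normalization of $C$. A node of $C$ is \emph{neutral} for a pencil on $C^\nu$ if its two preimages lie in one member.

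By \cite[Thm.~3.1]{CK}, if $(S,H)$ is general and some $C^\nu$ has a $g^1_k$, then
\begin{equation}\label{eq:bound}
\delta\geq\alpha\big(g-(k-1)(\alpha+1)\big),\qquad\text{where }\alpha:=\Big\lfloor\frac{g}{2k-2}\Big\rfloor .
\end{equation}

\begin{thm}[{\cite[Thm.~2.6]{KT}}]\label{thm:K3}
Let $(S,H)\in\K_p$ be general, with $p\geq2$, and let $\trho\geq -g$. Then $V^k_{|H|,\delta,\e}$ is nonempty exactly when \eqref{eq:bound} holds. In that case it has a component $V^\star$ of codimension $\max\{0,-\trho\}$ in $V_{|H|,\delta,n}$ such that, for general $(C,\x)\in V^\star$:
\begin{itemize}
\item[(i)] if $\trho\geq0$, then $G^1_k(C^\nu,\x,\e)$ has dimension $\trho$, and the general pencil in each of its components satisfies $(\star)$ and has no neutral node;
\item[(ii)] if $\trho<0$, then $G^1_k(C^\nu,\x,\e)$ is finite, and all its pencils satisfy $(\star)$ and have no neutral node.
\end{itemize}
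Moreover, $V^\star\to V_{|H|,\delta}$ dominates a component if $n+\trho\geq0$, and is generically finite if $n+\trho<0$.
\end{thm}

\section{Proofs of Theorems \ref{thm:mod}, \ref{thm:hur} and \ref{thm:rank}}\label{sec:moduli}

We begin with three elementary lemmas, in which $g=0$ is allowed. Let $\fg$ be a $g^1_k$ on a smooth curve $C$, spanned by sections $s_0,s_1$ of a line bundle $L$. Its \emph{Wronskian divisor} $W(\fg)$ is the divisor of $s_0\,ds_1-s_1\,ds_0\in H^0(K_C\otimes L^2)$. If $B$ is the base divisor of $\fg$ and $f:C\to\PP^1$ is a map defined by its moving part, then $W(\fg)$ is $2B$ plus the ramification divisor of $f$.

\begin{lemma}\label{lem:wronski}
Only finitely many $g^1_k$s on $C$ have a given Wronskian divisor.
\end{lemma}

\begin{proof}
The divisor determines $L^2$, so it leaves finitely many choices for $L$. For fixed $L$, the Wronskian is a linear map $\wedge^2H^0(L)\to H^0(K_C\otimes L^2)$ which kills no nonzero decomposable tensor. It thus defines a morphism on the Grassmannian of pencils under which $\mathcal O(1)$ pulls back to the ample Pl\"ucker bundle. Such a morphism is finite.
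\end{proof}

\begin{lemma}\label{lem:count}
Consider, up to isomorphism of $C$, the quadruples $(C,\x,B,f)$ arising from pencils in $G^1_k(C,\x,\e)$. Those satisfying $(\star)$, if any, depend on $n+r$ parameters. The others depend on fewer.
\end{lemma}

\begin{proof}
If $x_i$ has multiplicity $\beta$ in $B$, it has multiplicity at least $e_i-1+\beta$ in $W(\fg)$. Hence $W(\fg)=\sum(e_i-1)x_i+W'$ with $W'$ effective of degree $r$, and any base point is either a marked point lying in $W'$ or a multiple point of $W'$. So the set $f(\Supp W(\fg))$ has at most $n+r$ elements, with equality exactly when $(\star)$ holds. By Riemann's existence theorem this set can be moved freely, and it determines the quadruple up to finitely many choices.
\end{proof}

The next lemma is known \cite{Os,CKT1}. We reduce it to the case of three cycles, for which compare \cite{LO}.

\begin{lemma}\label{lem:exist}
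If $m\leq 2k-2$, then pencils satisfying $(\star)$ exist in every genus $g\geq0$.
\end{lemma}

\begin{proof}
Appending $2$'s to $\e$, we may assume $m=2k-2$. It suffices to find cycles of lengths $e_1,\ldots,e_n$, in some order, that have product $1$ and act transitively on $\{1,\ldots,k\}$. Indeed, one then appends $2g$ copies of a transposition and applies Riemann's existence theorem.

Let $s$ be the largest index with $a:=\sum_{i<s}(e_i-1)\leq k-1$, and let $c:=\sum_{i>s}(e_i-1)$. Then $c\leq k-2$ and $a+c=2k-1-e_s\geq k-1$. So the supports of
\[
\sigma=(1\;\,2\,\cdots\,a+1)\quad\text{and}\quad\sigma'=(k\;\,k-1\,\cdots\,k-c)
\]
meet and cover $\{1,\ldots,k\}$. Composing from right to left,
\[
\sigma\sigma'=(1\;\,2\,\cdots\,k-c\;\;\,k\;\,k-1\,\cdots\,a+2),
\]
where the descending part is empty if $a=k-1$. This cycle has length $e_s$. Take its inverse, and use the rule $(1\cdots l)=(1\cdots j)(j\cdots l)$ to split $\sigma$ into cycles of lengths $e_i$ for $i<s$, and $\sigma'$ into cycles of lengths $e_i$ for $i>s$.
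\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $U$ be a small open set of covers $f:C\to\PP^1$ belonging to the given component. We do not divide by $\Aut\PP^1$, so the branch values $b_1,\ldots,b_{n+r}\in\CC$ are coordinates on $U$. Let $\cC\to U$ be the family of source curves and $F:\cC\to\PP^1$ the total map. The ramification points form sections $x_1,\ldots,x_{n+r}$. Put $e_i=2$ for $i>n$. Near $x_i$ there is a fibre coordinate $z_i$ such that
\begin{equation}\label{eq:local}
F=b_i+z_i^{e_i}.
\end{equation}

Let $\ell\in\{n,0\}$, and let $\mu$ be the map from $U$ to Teichm\"uller space given by $(C,x_1,\ldots,x_\ell)$. After replacing $U$ by an open subset, $\mu$ is a submersion with connected fibres onto a submanifold. Suppose that $\mu(U)$ has positive codimension. Over a fibre $P$ of $\mu$, our family is a product $C\times P$, with $x_1,\ldots,x_\ell$ constant. We will show that \emph{all} the $x_i$ are constant along $P$. By Lemma \ref{lem:wronski} the covers in $P$ then define finitely many pencils, so the forgetful map is generically finite.

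\smallskip
{\bf Step 1: the unmarked ramification points are constant.}
Fix $i>n$ and write $y,b,z$ for $x_i,b_i,z_i$. Let $\theta$ be the meromorphic lift of $\partial/\partial b$ to $\cC$ with $\theta F=0$. By \eqref{eq:local}, it is holomorphic away from $y$ and tangent to the other sections, and
\[
\theta=\partial_b-\frac1{2z}\,\partial_z\qquad\text{near }y.
\]
So the Kodaira--Spencer class $d\mu(\partial/\partial b)$ is represented by the cocycle $\frac1{2z}\partial_z$ on a punctured disc around $y$. Cotangent vectors to Teichm\"uller space are quadratic differentials $q\in H^0(K_C^2(x_1+\cdots+x_\ell))$. If $q=\varphi(z)\,dz^2$ near $y$, its Serre pairing with this cocycle is
\[
\Res_{z=0}\frac{\varphi(z)\,dz}{2z}=\frac{\varphi(0)}2 .
\]
Choose $q\neq0$ conormal to $\mu(U)$ at the point $\mu(P)$. For every cover in $P$, the point $y$ is then one of the finitely many zeros of $q$. Hence $y$ is constant along $P$.

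This settles the case $\ell=n$. From now on $\ell=0$. As $r\geq1$, the differential $q$ has a zero, which forces $g\geq2$. In particular, the last assertion of the theorem holds.

\smallskip
{\bf Step 2: the marked points are constant.}
We keep $y,b,z,\theta$. A holomorphic vector field $\zeta$ on $\cC$ projects to a vector field on $U$ with zero Kodaira--Spencer class, that is, one tangent to the fibres of $\mu$. Conversely, every such field on $U$ lifts to $\cC$. Since $H^0(T_C)=0$, the restriction of $\zeta$ to $C\times P$ has no component along $C$. Thus every $\zeta$ is tangent to $y$ by Step 1, and we must show that every $\zeta$ is tangent to $x_1,\ldots,x_n$.

We claim that $v:=\zeta F$ is an even function of $z$. Write $\zeta z=z\kappa$, and regard $\kappa_0:=\kappa|_{z=0}$ as a function on $U$. The functions $[\theta,\zeta]b_j$ are holomorphic, and
\[
[\theta,\zeta]z=z\,\partial_b\kappa-\tfrac12\partial_z\kappa-\frac{\kappa}{z}.
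\]
Hence $\zeta':=[\theta,\zeta]-2\kappa_0\theta$ is again a holomorphic vector field on $\cC$, and $\zeta'F=\theta v$. By induction, $\theta^jv$ is holomorphic near $y$ for all $j$. Now $\theta$ preserves parity in $z$. If $v$ had a lowest odd term, of degree $2s+1$, then each application of $\theta$ would lower that degree by exactly $2$, and $\theta^{s+1}v$ would have a pole. This proves the claim.

On any curve $C$ of the family, the functions $f$ and $v$ are both even in $z$, so they generate a proper subfield of $\CC(C)$. They therefore factor through a map $\psi:C\to C'$ of smooth curves, of degree at least $2$. Write $f=h\circ\psi$. Near $x_i$ we have
\[
v=\zeta b_i+e_iz_i^{e_i-1}\,\zeta z_i .
\]
Suppose that $\zeta z_i\neq0$ at $x_i\in C$. Then $f-f(x_i)$ and $v-v(x_i)$ vanish there to the coprime orders $e_i$ and $e_i-1$, so $\psi$ is unramified at $x_i$. Consequently $h$ is ramified at $\psi(x_i)$, and the fibre of $\psi$ through $x_i$ contains a second ramification point of $f$. This contradicts $(\star)$.
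\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:mod} and \ref{thm:hur}]
The space $\cH_{g,k,\e}$ is nonempty by Lemma \ref{lem:exist}. Dividing by $\Aut\PP^1$ in Lemma \ref{lem:count}, we see that $\G^1_{g,k,\e}$ and all components of $\cH_{g,k,\e}$ have dimension
\[
n+r-3=3g-3+n+\trho .
\]
Since $r\geq2g$, Theorem \ref{thm:rank} applies, and Theorem \ref{thm:hur} follows.

It also follows that the closure $Z\subset\M_{g,k,\e}$ of the image of any component of $\cH_{g,k,\e}$ has dimension $\min\{\dim\G^1_{g,k,\e},\dim\M_{g,n}\}$. No subvariety of $\M_{g,k,\e}$ has larger dimension, so $Z$ is a component, of codimension $\max\{0,-\trho\}$. The fibre of $\G^1_{g,k,\e}$ over its general point has dimension $\dim\G^1_{g,k,\e}-\dim Z=\max\{0,\trho\}$.
\end{proof}

\begin{remark}\label{rem:star}
If $\trho\leq0$, all pencils over a general point of $Z$ satisfy $(\star)$, since by Lemma \ref{lem:count} the others depend on fewer than $\dim Z$ parameters.
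\end{remark}

\begin{remark}
The space $\cH_{g,k,\e}$ is nonempty whenever $r\geq0$; see \cite{CKT1} and \cite[Prop.~2.1]{CKT2}. With this in place of Lemma \ref{lem:exist}, the same proof gives Theorems \ref{thm:mod} and \ref{thm:hur} whenever $r\geq1$, that is, for $\trho>-3g$.
\end{remark}

\section{The degeneration in \cite{CK} and pencils on the line}\label{sec:CK}

In this section $\trho\geq-g$. We put
\[
d:=2k-2,\qquad N:=g+n+\trho=n+d-m .
\]

\subsection{Families of pencils}\label{ss:families}

We recall a standard construction. Take a flat family of irreducible curves of arithmetic genus $g$, with at most nodes and with $n$ distinct smooth marked points, over a manifold $M$. Consider the pairs $(A,\Lambda)$, where $A$ is a torsion free sheaf of rank one and degree $k$ on a fibre, and $\Lambda\subset H^0(A)$ is a two-dimensional space containing, for each $i$, a nonzero section vanishing on $e_ix_i$.

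These pairs form a space \emph{proper} over $M$, because the relative compactified Jacobian is proper \cite{AK}. Where $A$ is invertible, all components of this space have dimension \emph{at least $\dim M+\trho$}. This is the usual determinantal bound \cite[Ch.~XXI]{ACG}, combined with a Schubert condition of codimension $e_i-1$ at each $x_i$.

\subsection{Limits of Severi varieties}

Let $p\geq3$. Let $E$ be an elliptic curve, $\wp:E\to\PP^1$ its quotient by $\pm1$, and $\eta\in E$ a general point, which we take to be of infinite order. For $1\leq j\leq p$, the pairs
\[
\wp(u)+\wp(u+j\eta),\qquad u\in E,
\]
form a smooth conic $\fc_j$ in $\Sym^2\PP^1=\PP^2$. The \emph{string} of such a pair is the sequence $\wp(u),\wp(u+\eta),\ldots,\wp(u+j\eta)$, which is well defined up to reversal. We quote the following result, which involves no pencils.

\begin{thm}[{\cite[Lem.~1.4, 4.1, 4.2 and Prop.~5.2]{CK}}]\label{thm:CK}
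There are a family $(S_t,H_t)\in\K_p$, for $t\neq 0$ in a disc $\DD$, and a finite set $\Sigma\subset\PP^1$ with the following property. Let $j_1,\ldots,j_g$ be positive integers with sum $p$. Let $\xi=(\xi_1,\ldots,\xi_g)\in\prod\fc_{j_a}$ be such that the $p+g$ points of its strings are distinct and lie outside $\Sigma$. Then there are a manifold $T$, a submersion $t:T\to\DD$, and a flat family $\{X_\tau\}_{\tau\in T}$ of curves such that:
\begin{itemize}
\item[(a)] $T_0$ is a neighbourhood of $\xi$ in $\prod\fc_{j_a}$, and for $\tau\in T_0$ the curve $X_\tau$ is $\PP^1$ with each of the $g$ pairs glued to a node;
\item[(b)] for $t\neq0$, the fibre $T_t$ is open in $V_{|H_t|,\delta}$, and $X_\tau$ is the normalization of the corresponding curve $C_\tau$;
\item[(c)] as $\tau\to\xi$, one of the two points over each node of $C_\tau$ tends to a node of $X_\xi$, and the other tends to an interior point of the string of that node.
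\end{itemize}
\end{thm}

Here is the dictionary with \cite{CK}; see also \cite[\S\S4.1--4.3]{KT}. The surfaces $S_t$ degenerate to two scrolls meeting along $E$, whose rulings induce the involutions $u\mapsto-u$ and $u\mapsto-u-\eta$. The limit curve is a section of the first ruling together with $g$ chains of lines. The $a$-th chain has its ends at $\xi_a$ and crosses the section at the interior points of the string. These crossings are the $\delta$ nodes that persist on $S_t$. The family $\{X_\tau\}$ is obtained by normalizing them and contracting the chains. The set $\Sigma$ consists of the branch values of $\wp$ and the images of the sixteen singular points of the total space.

\subsection{Pencils on $\PP^1$}

Let $\Omega$ be the variety of pairs $(\fg,\x)$, where $\x$ consists of $n$ distinct points of $\PP^1$ and $\fg\in G^1_k(\PP^1,\x,\e)$. It is nonempty by Lemma \ref{lem:exist}, and its components have dimension at least $N$ by \S\ref{ss:families}. Apply Lemma \ref{lem:count} in genus $0$, where the automorphisms of source and target cancel. It shows that $\Omega$ has pure dimension $N$ and that $(\star)$ holds on a dense open subset.

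If $\fg=\langle s_0,s_1\rangle$, the pairs $y+z$ contained in members of $\fg$ form the plane curve of degree $k-1$ with equation
\[
\frac{s_0(y)s_1(z)-s_0(z)s_1(y)}{y-z}=0 .
\]
This curve does not contain $\fc_j$. Otherwise the nonconstant function $(s_0/s_1)\circ\wp$ would be invariant under translation by $j\eta$, which has infinite order. So it cuts a divisor $W_j(\fg)$ of degree $d$ on $\fc_j$. The equation is linear in $s_0\wedge s_1$. Hence, exactly as in Lemma \ref{lem:wronski}, \emph{the map $\fg\mapsto W_j(\fg)$ is finite}.

\begin{defn}\label{def:good}
A pair $(\fg,\x)\in\Omega$ is \emph{good} if it satisfies $(\star)$ and
\begin{itemize}
\item[(1)] the $pd$ points of $W_1(\fg),\ldots,W_p(\fg)$ lie in $pd$ distinct reduced members of $\fg$;
\item[(2)] the points of their strings are all distinct, and avoid $\x$ and $\Sigma$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:good}
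The good pairs form a dense Zariski open subset of $\Omega$.
\end{lemma}

\begin{proof}
Goodness is a constructible condition preserved by small perturbations, so it is Zariski open. The group $\Aut\PP^1$ preserves each component of $\Omega$. It thus suffices to find a good pair in the orbit of any pair satisfying $(\star)$.

Take a small disc around a general point of $E$. The maps $w_l(u)=\wp(u+l\eta)$, for $|l|\leq p$, send it isomorphically onto pairwise disjoint discs $D_l\subset\PP^1\setminus\Sigma$. We identify it with $D_0$ via $w_0$, and choose the coordinate on $\PP^1$ so that $0\in D_0$.

After an automorphism, the pencil is given by a rational function $f$ with $k$ simple zeros $\infty,c_1,\ldots,c_{k-1}$. Consider $f_\epsilon(x):=f(x/\epsilon)$ for small $\epsilon\neq0$. Its ramification points lie in $D_0$. Outside $D_0$ it is injective, and its values there are close to $0$, hence are not branch values.

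For $0<|l|\leq p$, the equation
\[
f(s)=f\big(w_l(\epsilon s)/\epsilon\big)
\]
is holomorphic in $(s,\epsilon)$ near $(c_i,0)$, and becomes $f(s)=0$ when $\epsilon=0$. So it has a solution $s_{i,l}$ near each $c_i$. Put $u_{i,l}:=\epsilon s_{i,l}\in D_0$. The pair $u_{i,l}+w_l(u_{i,l})$ lies on $\fc_{|l|}$ and in a fibre of $f_\epsilon$. The $pd$ points $w_l(u_{i,l})$ are distinct and lie outside $D_0$, so these fibres are distinct and reduced. We have thus found all points of $W_1,\ldots,W_p$, and (1) holds.

In particular, the $u_{i,l}$ are distinct and are not ramification points. The strings consist of the points $w_{l'}(u_{i,l})\in D_{l'}$ with $l'$ between $0$ and $l$, so (2) holds as well.
\end{proof}

\section{Proof of Theorem \ref{thm:K3}}\label{sec:K3}

We have recalled that \eqref{eq:bound} is necessary, so we assume that it holds.

\smallskip
{\bf Reduction to $\trho\leq0$.}
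If $\trho>0$, append $\trho$ entries equal to $2$ to $\e$. The resulting tuple $\e'$ has adjusted Brill--Noether number $0$. Assume the theorem for $\e'$, and let $(C,\x')$ be a general point of the component it provides. Let $\x$ consist of the first $n$ points of $\x'$, and let $Y$ be a component of $G^1_k(C^\nu,\x,\e)$. Then $\dim Y\geq\trho$ by \S\ref{ss:families}.

By Lemma \ref{lem:wronski}, the Wronskian divisors of any complete positive-dimensional family of pencils sweep out $C^\nu$. So imposing ramification at a given point cuts out a nonempty subset of codimension at most one. Doing this at the $\trho$ new points, we find that $Y\cap G^1_k(C^\nu,\x',\e')$ is nonempty, of dimension at least $\dim Y-\trho$. Hence $\dim Y=\trho$, and $Y$ contains a pencil that satisfies $(\star)$ and has no neutral node. These are open conditions, so the theorem holds for $\e$.

From now on $\trho\leq0$.

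\smallskip
{\bf Reduction to one example.}
Let $\G_S\to V_{|H|,\delta,n}$ be the proper map with fibres $G^1_k(C^\nu,\x,\e)$. It suffices to find one $(S,H)\in\K_p$ and one $(C,\x,\fg)\in\G_S$ such that:
\begin{itemize}
\item[(A)] $G^1_k(C^\nu,\x,\e)$ is finite, and $\G_S$ has dimension at most $N$ at each point of this set;
\item[(B)] the fibre of $\G_S\to V_{|H|,\delta}$ has dimension at most $\max\{0,N-g\}$ at $(C,\x,\fg)$;
\item[(C)] all pencils in $G^1_k(C^\nu,\x,\e)$ satisfy $(\star)$ and have no neutral node.
\end{itemize}

Indeed, the universal Severi variety is smooth over $\K_p$ \cite[\S1.3]{CK}. By properness and semicontinuity, (A)--(C) define an open subset of the total space of the varieties $\G_S$. By \S\ref{ss:families} it has dimension at least $\dim\K_p+N$, and its fibres over $\K_p$ have dimension at most $N$. It therefore dominates $\K_p$, and we may take $(S,H)$ general.

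Now let $V^\star$ be the image of a component of $\G_S$ through $(C,\x,\fg)$. By \S\ref{ss:families} and (A), it is a component of $V^k_{|H|,\delta,\e}$ of dimension $N$. Properties (A) and (C) give (i) and (ii). As $N-g=n+\trho$, property (B) gives the last assertion of the theorem.

\smallskip
{\bf The case $p\geq3$: choice of the limit curve.}
We have
\[
\sum_{a=1}^g\lceil a/d\rceil=(\alpha+1)\big(g-(k-1)\alpha\big),
\]
and \eqref{eq:bound} says that this sum is at most $p$. Increasing its last term, we get positive integers $j_1,\ldots,j_g$ with sum $p$, among which no value occurs more than $d$ times. Let
\[
I:=\Big\{(\fg,\x,\xi)\in\Omega\times\prod\fc_{j_a}\;\Big|\;\xi_a\in W_{j_a}(\fg)\text{ for all }a\Big\}.
\]
This variety is finite over $\Omega$. So $\dim I=N$, and by Lemma \ref{lem:good} the part of $I$ where $(\fg,\x)$ is not good has smaller dimension.

Near a general point of $\Omega$, the $N$ ramification points are local coordinates, by Lemma \ref{lem:wronski}. In particular $dx_1,\ldots,dx_n$ are independent. Similarly, for each $j$ the $d$ points of $W_j$ are holomorphic functions on $\Omega$ there. Their differentials span the cotangent space, because $W_j$ has finite fibres. We can therefore choose $\xi_1,\ldots,\xi_g$ successively, with $\xi_a$ among the points of $W_{j_a}$, so that:
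\begin{itemize}
\item for $a\leq N-n$, the differentials $dx_1,\ldots,dx_n,d\xi_1,\ldots,d\xi_a$ are independent;
\item for $N-n<a\leq N$, the differentials $d\xi_1,\ldots,d\xi_a$ are independent;
\item for $a>N$, the point $\xi_a$ differs from those already chosen.
\end{itemize}

This choice defines a small open subset of $I$, on which the projection to $\xi$ has rank $\min\{g,N\}$. Since $N-n\leq g$, the projection to $(\x,\xi)$ has rank $N$ there. Fix a general point $(\fg,\x,\xi)$ of this subset. By the dimension count above,
\begin{equation}\label{eq:fibre}
\text{the whole fibre of $I$ over $(\x,\xi)$ is finite and consists of good pairs.}
\end{equation}

\smallskip
{\bf The case $p\geq3$: deformation.}
Theorem \ref{thm:CK} applies to $\xi$ by Definition \ref{def:good}(2). Let $M$ be a small neighbourhood of $(\xi,\x)$ in the manifold of $n$-pointed curves $X_\tau$, so that $\dim M=g+n+1$. By Theorem \ref{thm:CK}(c) and Definition \ref{def:good}(2), the marked points avoid the nodes of $C_\tau$. Let $\G\to M$ be the proper space of \S\ref{ss:families}. Its part over $t\neq0$ is the restriction of $\G_{S_t}$ to an open subset of $V_{|H_t|,\delta,n}$.

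Let $(A,\Lambda)\in\G$ lie over $(\xi,\x)$. If $A$ fails to be invertible at $s$ nodes, it is the direct image of a line bundle of degree $k-s$ on the partial normalization at those nodes. Pull $\Lambda$ back to $\PP^1$, and add a base point at one preimage of each of the $s$ nodes. The resulting $g^1_k$ belongs to the fibre \eqref{eq:fibre}, so it has no base points. Thus $A$ is invertible and generated by $\Lambda$. By properness, after shrinking $M$ the same holds on all of $\G$.

The points of $\G$ are therefore maps $X_\tau\to\PP^1$, up to $\Aut\PP^1$, and $\G\cap\{t=0\}$ injects into $I$. This set contains $\fg$, which descends to $X_\xi$. It has dimension at most $N$, whereas $\G$ has dimension at least $N+1$ at $\fg$. So there are points of $\G$ with $t\neq0$ arbitrarily close to $\fg$. They satisfy (A) and (B), by properness and by semicontinuity of fibre dimension for the maps from $\G$ to $M$, to $\DD$ and to $T$.

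To check (C), note that by properness every map $f'$ over a point of $M$ near $(\xi,\x)$ is close to one of the good maps $f:X_\xi\to\PP^1$ in \eqref{eq:fibre}. The ramification points of $f'$ lie near those of $f$ or near the nodes of $X_\xi$, and all of these have distinct images under $f$. Near $x_i$, the total ramification $e_i-1$ is used up at the marked point. Near a simple ramification point of $f$ there is a single simple one. Near a node $f'$ has local degree two, so its ramification points there are simple and have distinct images. Hence $f'$ satisfies $(\star)$.

If neutral nodes occurred for $f'$ arbitrarily close to $f$, then by Theorem \ref{thm:CK}(c) a fibre of $f$ would contain both a pair $\xi_a=\wp(u)+\wp(u+j_a\eta)$ and a point $\wp(u+l\eta)$ with $0<l<j_a$. That fibre would contain a point of $W_{j_a}$ and a point of $W_l$, against Definition \ref{def:good}(1). This proves (C).

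\smallskip
{\bf The case $p=2$.}
Here $g\leq2$, and we have $n+\trho\geq0$. This is clear if $n\geq g$. Otherwise $g=2$ and $n\leq1$, and it follows from $m\leq n(k-1)$. By Theorem \ref{thm:rank}, the component $Z\subset\M_{g,k,\e}$ found in \S\ref{sec:moduli} dominates $\M_g$. Let $(X,\x)\in Z$ be general. By Lemma \ref{lem:count}, on $X$ and on all nearby curves the pairs (marked points, pencil) form a variety of dimension $n+\trho=N-g$.

Write $X$ as a double cover of a line in $\PP^2$. Choose a smooth sextic that cuts out the branch divisor on this line, plus twice a further point if $g=1$. On the double plane $S$ branched along the sextic, the line pulls back to a curve $C\in V_{|H|,\delta}$ with normalization $X$. The dimension count just made and Remark \ref{rem:star} give (A), (B) and $(\star)$.

It remains to treat the node when $g=1$. Let $y,z\in X$ be its preimages. A map $f$ satisfying $(\star)$ is not invariant under translation by $z-y$, since its ramification points lie in distinct fibres. So $f(y+u)\neq f(z+u)$ for general $u\in X$. After a general translation of $\x$, the node is thus neutral for none of the finitely many pencils. This gives (C) and completes the proof. \qed

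\begin{thebibliography}{CKT2}

\bibitem[AK]{AK} A.~Altman, S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem[AC]{AC} E.~Arbarello, M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981), 341--362.

\bibitem[ACG]{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, \emph{Geometry of algebraic curves, Vol.~II}, Grundlehren Math. Wiss. \textbf{268}, Springer, 2011.

\bibitem[CK]{CK} C.~Ciliberto, A.~L.~Knutsen, \emph{On $k$-gonal loci in Severi varieties on general $K3$ surfaces and rational curves on hyperk\"ahler manifolds}, J. Math. Pures Appl. \textbf{101} (2014), 473--494.

\bibitem[CKT1]{CKT1} C.~Ciliberto, A.~L.~Knutsen, S.~Torelli, \emph{On the Hurwitz existence problem for branched covers of the projective line}, arXiv:2604.18782.

\bibitem[CKT2]{CKT2} C.~Ciliberto, A.~L.~Knutsen, S.~Torelli, \emph{Components of simple and non-simple type of Hurwitz schemes}, arXiv:2607.02240.

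\bibitem[EH1]{EH1} D.~Eisenbud, J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[EH2]{EH2} D.~Eisenbud, J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{$r$-special subschemes and an argument of Severi's}, Adv. Math. \textbf{22} (1976), 1--31.

\bibitem[KT]{KT} A.~L.~Knutsen, S.~Torelli, \emph{Brill--Noether loci of pencils with prescribed ramification on moduli of curves and on Severi varieties on $K3$ surfaces}, arXiv:2411.14562.

\bibitem[LO]{LO} F.~Liu, B.~Osserman, \emph{The irreducibility of certain pure-cycle Hurwitz spaces}, Amer. J. Math. \textbf{130} (2008), 1687--1708.

\bibitem[Os]{Os} B.~Osserman, \emph{The number of linear series on curves with given ramification}, Int. Math. Res. Not. (2003), no.~47, 2513--2527.

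\bibitem[Se]{Se} B.~Segre, \emph{Sui moduli delle curve poligonali, e sopra un complemento al teorema di esistenza di Riemann}, Math. Ann. \textbf{100} (1928), 537--551.

\bibitem[We]{We} H.~Wen, \emph{The rational Picard group of simple Hurwitz spaces}, arXiv:2611.37988.

\end{thebibliography}

\end{document}
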